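\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newcommand{\repname}{}
\newtheorem*{repinner}{\repname}
\newenvironment{restated}[1]{\renewcommand{\repname}{Theorem \ref{#1}}\begin{repinner}}{\end{repinner}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\setenumerate{label=(\arabic*)}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\Rbar}{\overline{\mathbb R}}
\newcommand{\one}{\mathbf 1}
\newcommand{\vp}{\varphi}
\newcommand{\wh}{\widehat}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\Dr}{\mathbf{Dr}}
\newcommand{\PT}[1]{\mathbb{PT}^{#1}}
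\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\Tr}{Tr}

\title{Lorentzian polynomials and tropical linear subspaces\\ of arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang characterized elementary quotients of M-convex functions by Lorentzian proper position. We extend proper position to polynomials whose degrees differ by any amount, and prove the characterization in every corank. The extension is local. We show that its global counterpart fails, even after taking powers and multiplying by a common factor.

We also prove sharp forms of Wang's incidence theorems. Tropical linear subspaces of a tropical linear space always meet in at least the expected dimension. Linear interpolation in a Bergman fan is equivalent to the Levi intersection property, and a similar finite criterion holds for all valuated matroids. Any two points of a tropical linear space lie on a tropical line inside it, and every simple valuated matroid of rank 3 has an adjoint. Finally, strengthening an example of Eur, we construct maximal proper subspaces of every positive dimension and every positive codimension.
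\end{abstract}

\section{Introduction}

\subsection{Lorentzian proper position in higher corank}

An M-convex function $\vp\colon\N^n\to\Rbar=\R\cup\{\infty\}$, for instance a valuated matroid, has the generating polynomials
\[
f^\vp_q(w_1,\dots,w_n)=\sum_{\vp(a)<\infty}q^{\vp(a)}\frac{w^a}{a!},\qquad 0<q\le1.
\]
They are Lorentzian \cite{BH}, and their degree is the rank of $\vp$. We write $\vp\onto\psi$ when $\psi$ is a quotient of $\vp$, and call the difference of the ranks the \emph{corank}. For valuated matroids, a quotient is an inclusion of tropical linear spaces. Wang \cite[Theorem A and Proposition 3.12]{Wang} proved that in corank one,
\[
\vp\onto\psi\quad\text{if and only if}\quad f^\vp_q+w_{n+1}f^\psi_q\text{ is Lorentzian for all }0<q\le1.
\]
Our first goal is to remove the restriction on the corank.

\begin{definition}\label{def:pp}
Let $h$ and $f$ be nonzero Lorentzian polynomials of degrees $s<d$. A \emph{chain} from $h$ to $f$ is a sequence $h=g_0,g_1,\dots,g_{d-s}=f$ of nonzero Lorentzian polynomials such that every $g_j+w_{n+1}g_{j-1}$ is Lorentzian.

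Suppose $s\ge1$. We say that $h$ is in \emph{Lorentzian proper position} with respect to $f$, written $h\ll_Lf$, if there is a chain from $\partial^\alpha h$ to $\partial^\alpha f$ for every $\alpha\in\N^n$ such that $\partial^\alpha h$ is a nonzero linear form.
\end{definition}

Like the signature condition for Lorentzian polynomials, this is tested on derivatives of low degree. When $d=s+1$ it is equivalent to Wang's condition that $f+w_{n+1}h$ be Lorentzian (Proposition \ref{prop:consistent}). The following theorem therefore contains Wang's characterization.

\begin{maintheorem}\label{main:A}
Let $\vp$ and $\psi$ be M-convex functions of any ranks $d>s\ge1$. Then
\[
\vp\onto\psi\quad\text{if and only if}\quad f^\psi_q\ll_Lf^\vp_q\text{ for all }0<q\le1.
\]
\end{maintheorem}

One would prefer a chain from $f^\psi_q$ to $f^\vp_q$, with no derivatives. Eur's recent example of a quotient that does not factor into elementary quotients \cite{Eur} is an obstruction to this. It leaves open the possibility of a chain from $g\cdot(f^\psi_q)^N$ to $g\cdot(f^\vp_q)^N$, for some exponent $N$ and some multiplier $g$ of bounded degree. We show that this fails too, in every corank above one.

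\begin{maintheorem}\label{main:B}
For every $k\ge2$ there is a quotient $\mu\onto\theta$ of valuated matroids of corank $k$ with the following property. Fix integers $N\ge1$ and $D\ge0$. If $q$ is sufficiently small, then there is no chain from a polynomial $h$ of degree $D$ to a polynomial $f$ with $f/h=(f^\mu_q/f^\theta_q)^N$.
\end{maintheorem}

\subsection{Incidence theorems for tropical linear spaces}

Let $\mu$ be a valuated matroid of rank $d$, so that its tropical linear space $\Trop\mu$ has dimension $d-1$. Wang studied three problems in $\Trop\mu$: intersecting subspaces, interpolating points, and completing flags.

On the first problem, \cite[Theorem C]{Wang} says that two tropical lines in a tropical plane meet. Wang asks in \cite[Section 1.3]{Wang} whether a line always meets a subspace of codimension one. The answer is yes, and the full classical dimension bound holds.

\begin{maintheorem}\label{main:C}
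Let $L_1,\dots,L_m\subset\Trop\mu$ be tropical linear subspaces of codimensions $k_1,\dots,k_m$, where $\sum k_j\le d-1$. Then $L_1\cap\dots\cap L_m$ is nonempty and has dimension at least $d-1-\sum k_j$.
\end{maintheorem}

Coordinate subspaces of tropical projective space attain the bound. One cannot ask for a tropical \emph{linear} space of this dimension in the intersection, by \cite[Example 6.14]{Wang}.

For the second problem, recall that a set of hyperplanes of a matroid $M$ is a \emph{linear subclass} if, with any two hyperplanes through a corank-2 flat, it contains all hyperplanes through that flat. The \emph{Levi intersection property} asks that any $\rk M-1$ hyperplanes lie in a linear subclass that omits some hyperplane. By \cite[Theorems D and E]{Wang}, an adjoint is sufficient for interpolating $d-1$ points, and for Bergman fans the Levi property is necessary. These two conditions differ \cite{BW}. We find the exact one.

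\begin{maintheorem}\label{main:D}
Let $d\ge2$ and $m\ge1$. Any $m$ points of $\Trop\mu$ lie in a codimension-1 tropical linear subspace of $\Trop\mu$ if and only if any $m$ valuated cocircuits of $\mu$ do. For the Bergman fan of a matroid $M$ and $m=d-1$, this happens if and only if $M$ has the Levi intersection property.
\end{maintheorem}

Here the points need not be distinct. For two points no hypothesis is needed, and one can interpolate by a line. This also settles the existence of adjoints in rank 3, which is left open in \cite[Section 5.3]{Wang}.

\begin{maintheorem}\label{main:E}
If $d\ge2$, then any two points of $\Trop\mu$ lie on a tropical line contained in $\Trop\mu$. Every simple valuated matroid of rank $3$ has an adjoint.
\end{maintheorem}

On the third problem, a flag $\Trop\theta\subset\Trop\mu$ can be completed if $\theta$ has rank $0$ \cite{Murota97} or rank $1$ \cite[Theorem F]{Wang}. Eur \cite{Eur} found a flag of ranks $2$ and $4$ that cannot be completed. We show that for all the remaining pairs of ranks, it may be impossible to insert even one subspace.

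\begin{maintheorem}\label{main:F}
For all $2\le s<d$ there are valuated matroids $\mu\onto\theta$ of ranks $d$ and $s$ such that no tropical linear space lies strictly between $\Trop\theta$ and $\Trop\mu$.
\end{maintheorem}

For example, a tropical line can be a maximal proper subspace of a tropical linear space of any dimension at least two. In particular, quotients of a given corank are not generated by quotients of smaller corank.

\subsection{History}

Quotients of M-convex functions were introduced by Brandenburg, Loho and Smith \cite{BLS}. Our proof of Theorem \ref{main:A} rests on Proposition \ref{prop:criterion}, a valuated form of the classical description of a matroid quotient by a monotone difference of rank functions. It implies that conditions (C) and (D) of \cite[Theorem 1.3]{BLS} are equivalent in every corank. This is shown there in corank one; for valuated matroids, compare \cite[Section 4.4]{BEZ}. The proposition reduces Theorem \ref{main:A} to quotients of rank one. For these we use Murota's truncation \cite{Murota97}, in the way Wang does to complete a flag that starts at a point.

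Theorem \ref{main:C} is related to the intersection product on Bergman fans of Fran\c{c}ois--Rau \cite{FR} and Shaw \cite{Shaw}, which we do not use. Theorem \ref{main:D} depends on the tropical convexity of the space of codimension-1 subspaces, due to Frenk \cite{Frenk} and Fink--Moci \cite{FM}. The idea of imposing one point at a time on this space is from \cite{Wang}. We replace the stable intersections with an adjoint used there by a connectedness argument. The case $(s,d)=(2,4)$ of Theorem \ref{main:F} is Eur's theorem. That example is smaller than ours and has uniform underlying matroids.

\subsection{Organization}

Section \ref{sec:prelim}: the known facts that we use.

Section \ref{sec:lorentzian}: criteria for quotients; properties of chains; proof of Theorem \ref{main:A}.

Section \ref{sec:incidence}: proofs of Theorems \ref{main:C}, \ref{main:D}, \ref{main:E} and \ref{main:F}.

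Section \ref{sec:global}: proof of Theorem \ref{main:B}.

\subsection{Notations}

\begin{center}
\begin{tabular}{cl}
$e_i$, $e_S$, $\one$ & standard basis vector, $\sum_{i\in S}e_i$, all-ones vector\\
$x\le y$, $x\wedge y$, $x\vee y$ & coordinatewise order, minimum, maximum\\
$\Delta^d_n$ & vectors in $\N^n$ with coordinate sum $d$\\
$A+i$, $A-i$, $ij$ & $A\cup\{i\}$, $A\setminus\{i\}$, $\{i,j\}$\\
$\vp,\psi$ & M-convex functions\\
$\mu,\nu,\theta,\lambda$ & valuated matroids, not assumed simple
\end{tabular}
\end{center}
A function on $\R^n$ is \emph{nondecreasing} if it is so in each variable. A minimum \emph{vanishes tropically} if it is infinite or is attained at least twice.

\section{Preliminaries}\label{sec:prelim}

\subsection{M-convex functions and their quotients}

Let $\vp,\psi\colon\Z^n\to\Rbar$ have finite nonempty supports, where $\supp\vp=\{a\mid\vp(a)<\infty\}$. The pair $(\vp,\psi)$ has the \emph{exchange property} if for all $a\in\supp\psi$, $b\in\supp\vp$ and $i$ with $a_i>b_i$, there is $j$ with $a_j<b_j$ and
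\begin{equation}\label{eq:exchange}
\psi(a)+\vp(b)\ge\psi(a-e_i+e_j)+\vp(b+e_i-e_j).
\end{equation}
The function $\vp$ is \emph{M-convex} if $(\vp,\vp)$ has this property. For M-convex $\vp$ and $\psi$, the notation $\vp\onto\psi$ means that $(\vp,\psi)$ has it. We identify a set with the function that is $0$ on it and $\infty$ elsewhere. Except in (M5) and its one application, supports lie in $\N^n$. The support of an M-convex function then lies in some $\Delta^d_n$, and $d$ is its rank.

If $\vp\onto\psi$, then
\begin{equation}\label{eq:dominate}
\text{every $a\in\supp\psi$ satisfies $a\le b$ for some $b\in\supp\vp$}.
\end{equation}
Indeed, by \eqref{eq:exchange}, any $b$ closest to $a$ in the $\ell_1$-norm will do.

For $x\in\R^n$ put
\[
\wh\vp(x)=\max_a\{a\cdot x-\vp(a)\},
\]
and let $\vp^x$ be the set of maximizers. The following facts are in \cite[Chapters 4, 6 and 8]{Murota}, except for (M4), which is in \cite[Theorem 1.3]{BLS} and \cite[Lemma 3.6]{Wang}.

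\begin{enumerate}[label=(M\arabic*)]
\item A function $\vp$ is M-convex if and only if every $\vp^x$ is an M-convex set. The lattice points of a lattice polytope whose edges are parallel to vectors $e_i-e_j$ form an M-convex set.
\item Let $\vp$ be M-convex and $a\in\supp\vp$. Then $\gamma(i,j)=\vp(a-e_i+e_j)-\vp(a)$ satisfies the triangle inequality, and $a\in\vp^x$ if and only if $x_j-x_i\le\gamma(i,j)$ for all $i,j$.
\item If $\vp$ is M-convex, then $\wh\vp(x\vee y)+\wh\vp(x\wedge y)\le\wh\vp(x)+\wh\vp(y)$.
\item Let $\vp,\psi$ be M-convex of ranks $d$ and $d-1$. Then $\vp\onto\psi$ if and only if the function on $\Delta^d_{n+1}$ equal to $\vp(a)$ at $(a,0)$, to $\psi(a)$ at $(a,1)$, and to $\infty$ elsewhere is M-convex.
\item M-convexity is preserved by convolution $c\mapsto\min_{a+b=c}\{\vp(a)+\psi(b)\}$, and by restriction to a box that meets the support.
\end{enumerate}

\subsection{Tropical linear spaces}

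A valuated matroid $\mu$ of rank $d$ on a finite set $E$ is an M-convex function supported on the vectors $e_B$ with $|B|=d$. We write $\mu(B)$ for $\mu(e_B)$. The support is the \emph{underlying matroid}, and the sets $\mu^x$ are the \emph{initial matroids}. For small $\epsilon>0$,
\begin{equation}\label{eq:slope}
\wh\mu(x+\epsilon e_S)=\wh\mu(x)+\epsilon\rk_{\mu^x}(S).
\end{equation}
By \eqref{eq:exchange}, a quotient $\mu\onto\theta$ induces a quotient of underlying matroids, and quotients $\mu^x\onto\theta^x$. For matroids $M\onto N$, the function $\rk_M-\rk_N$ is nondecreasing and every flat of $N$ is a flat of $M$. The corank-one quotients $N$ of $M$ correspond bijectively to the linear subclasses that omit some hyperplane, by taking the common hyperplanes of $M$ and $N$ \cite{White}.

Tropical projective space $\PT E=(\Rbar^E\setminus\{(\infty,\dots,\infty)\})/\R\one$ is compact. We use the same letter for a point and a representative, and call the point \emph{finite} if all its coordinates are finite. The set $\Trop\mu\subset\PT E$ is defined by the tropical vanishing of
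\begin{equation}\label{eq:trop}
\min_{j\in J}\{x_j+\mu(J-j)\}\qquad\text{for all }J\subset E,\ |J|=d+1.
\end{equation}
A set is \emph{tropically convex} if it is closed under the operations $x\wedge(y+t\one)$, $t\in\R$. Such a set is path connected. For (T1)--(T4) see \cite{BEZ,Frenk} and \cite[Chapter 4]{MS}. For (T5) see \cite[Corollary 6.6]{FM} or \cite[Corollary 1.4]{Wang}.

\begin{enumerate}[label=(T\arabic*)]
\item $\Trop\mu$ is the tropical convex hull of the \emph{valuated cocircuits} $(\mu(A+j))_{j\in E}$, where $A$ runs over the independent $(d-1)$-sets.
\item $\mu\onto\theta$ if and only if $\Trop\theta\subset\Trop\mu$. The quotients of $\mu$ of rank $s$, modulo constants, form a compact subset of $\PT{\binom Es}$.
\item A finite point $x$ lies in $\Trop\mu$ if and only if $\mu^x$ is loopless. In that case, for small $z$, we have $x+z\in\Trop\mu$ if and only if every set $\{i\mid z_i>t\}$ is a flat of $\mu^x$.
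\item The points of $\Trop\mu$ that are infinite on $S$ form the tropical linear space of the contraction $\mu/S$, a valuated matroid of rank $d-\rk(S)$ on $E\setminus S$.
\item The set $\Dr^1(\mu)\subset\PT{\binom E{d-1}}$ of corank-one quotients of $\mu$ is tropically convex.
\end{enumerate}

A loop of $\mu$ is a loop of every quotient and an infinite coordinate of every point of $\Trop\mu$, so loops may be deleted in incidence questions. If there are no loops, the finite points are dense in $\Trop\mu$ by (T1).

\subsection{Lorentzian polynomials}

A homogeneous polynomial with nonnegative coefficients is \emph{Lorentzian} if its support is M-convex or empty, and each of its quadratic partial derivatives has at most one positive eigenvalue. The property is preserved by limits, partial derivatives and positive rescaling of the variables. If $\vp$ is M-convex, then $f^\vp_q$ is Lorentzian for $0<q\le1$. See \cite[Section 2 and Theorem 3.14]{BH}.

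\section{Lorentzian proper position}\label{sec:lorentzian}

\subsection{Criteria for quotients}

For $\alpha\in\N^n$, define $\vp_\alpha$ on $\N^n$ by $\vp_\alpha(a)=\vp(a+\alpha)$. By (M5) it is M-convex or identically infinite, and $\partial^\alpha f^\vp_q=f^{\vp_\alpha}_q$. Call $x\in\R^n$ \emph{generic} for $\vp$ if the numbers $a\cdot x-\vp(a)$, $a\in\supp\vp$, are distinct. This excludes finitely many hyperplanes.

\begin{prop}\label{prop:criterion}
Let $\vp$ and $\psi$ be M-convex of ranks $d\ge s\ge1$. The following are equivalent.
\begin{enumerate}
\item $\vp\onto\psi$.
\item If $x$ is generic for both functions, $\psi^x=\{a\}$ and $\vp^x=\{b\}$, then $a\le b$.
\item $\wh\vp-\wh\psi$ is nondecreasing.
\item For every $\alpha\in\Delta^{s-1}_n$ with $\psi_\alpha\not\equiv\infty$, we have $\vp_\alpha\not\equiv\infty$ and $\vp_\alpha\onto\psi_\alpha$.
\end{enumerate}
\end{prop}

\begin{proof}
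$(1)\Rightarrow(2)$. If $a_i>b_i$, then \eqref{eq:exchange} produces a second pair of maximizers.

$(2)\Rightarrow(3)$. The function $\wh\vp-\wh\psi$ is continuous and piecewise affine, and its gradient at a generic point is $b-a\ge0$.

$(3)\Rightarrow(1)$. Suppose that the exchange property fails for $a,b,i$. Put $J=\{j\mid a_j<b_j\}$ and
\[
\gamma(l,j)=\psi(a-e_l+e_j)-\psi(a),\qquad\gamma'(l,j)=\vp(b-e_l+e_j)-\vp(b).
\]
Then $\gamma(i,j)+\gamma'(j,i)>0$ for all $j\in J$. For a real number $T$ define
\[
x_j=\min\{\gamma(i,j),\,T+\min_l\gamma(l,j)\},\qquad
y_j=-\min\{\gamma'(j,i),\,T+\min_l\gamma'(j,l)\}.
\]
These numbers are finite because $\gamma(j,j)=\gamma'(j,j)=0$. By (M2), $a\in\psi^x$ and $b\in\vp^y$. For large $T$ we have $x_i=y_i=0$ and $x_j>y_j$ for $j\in J$. Add a small positive multiple of $\one$ to $y$, which does not change $\vp^y$. Now the nonnegative vector
\[
z=(x\vee y)-x=y-(x\wedge y)
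\]
vanishes on $J$ and has $z_i>0$, so $a\cdot z>b\cdot z$. On the other hand, (M3) and (3) give
\[
a\cdot z\le\wh\psi(x\vee y)-\wh\psi(x)\le\wh\psi(y)-\wh\psi(x\wedge y)\le\wh\vp(y)-\wh\vp(x\wedge y)\le b\cdot z,
\]
a contradiction.

$(1)\Rightarrow(4)$. The first assertion follows from \eqref{eq:dominate}. For the second, note that if $a,b\ge\alpha$, then both vectors on the right of \eqref{eq:exchange} are at least $\alpha$.

$(4)\Rightarrow(2)$. Let $x$ be generic and $\psi^x=\{a\}$. For each $i$ with $a_i>0$, apply $(1)\Rightarrow(2)$ to $\vp_\alpha\onto\psi_\alpha$ with $\alpha=a-e_i$. It shows that the maximizer of $c\cdot x-\vp(c)$ over $c\ge a-e_i$ is at least $a$. These maximizers therefore all equal the maximizer $b$ over $c\ge a$. A vector $b-e_i+e_j\in\N^n$ is at least $a-e_i$ if $a_i>0$, and at least $a$ if $a_i=0$. So no such vector improves on $b$, and $\vp^x=\{b\}$ by (M2).
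\end{proof}

By (3), the relation $\onto$ is transitive. For $1\le r\le d$, define the \emph{truncation} $\Tr_r\vp$ on $\Delta^r_n$ by $\Tr_r\vp(a)=\min_{b\ge a}\vp(b)$.

\begin{lemma}\label{lem:truncation}
The truncations are M-convex, and $\vp=\Tr_d\vp\onto\Tr_{d-1}\vp\onto\cdots\onto\Tr_1\vp$.
\end{lemma}

\begin{proof}
Regard $\vp$ as a function on $\Z^{n+1}$ supported in $\Z^n\times\{0\}$. Convolve it with the M-convex set $\{e_{n+1}-e_j\mid1\le j\le n+1\}$ and restrict to $\N^{n+1}$. The result has two layers, $\vp$ and $\Tr_{d-1}\vp$. By (M5) and (M4), the second is M-convex and is a quotient of the first. Now iterate.
\end{proof}

\subsection{Basic properties of chains}

A chain remains a chain when the variables are positively rescaled. The same holds when each member is multiplied by its own positive constant, since one can rescale $w_{n+1}$.

\begin{lemma}\label{lem:chains}
Let $h$ and $f$ be nonzero Lorentzian polynomials of degrees $s<d$.
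\begin{enumerate}
\item If there is a chain from $h$ to $f$, then every exponent of $h$ is at most some exponent of $f$.
\item If $(h,f)$ is a limit of pairs of degrees $s$ and $d$ that are joined by chains, then there is a chain from $h$ to $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (M4), the supports of consecutive members of a chain form a quotient. So (1) follows from \eqref{eq:dominate}. For (2), normalize the intermediate members to have coefficient sum $1$, and pass to a convergent subsequence.
\end{proof}

\begin{prop}\label{prop:consistent}
Let $h$ and $f$ be nonzero Lorentzian polynomials of degrees $s\ge1$ and $s+1$. Then $h\ll_Lf$ if and only if $f+w_{n+1}h$ is Lorentzian.
\end{prop}

\begin{proof}
If $f+w_{n+1}h$ is Lorentzian, then so is $\partial^\alpha f+w_{n+1}\partial^\alpha h$. By Lemma \ref{lem:chains}(1), $\partial^\alpha h\ne0$ implies $\partial^\alpha f\ne0$. Hence $h\ll_Lf$.

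Conversely, let $h\ll_Lf$. By (M4), the sets $\supp f$ and $\supp h$ satisfy Proposition \ref{prop:criterion}(4). So they form a quotient, and $f+w_{n+1}h$ has M-convex support by (M4). A nonzero quadratic derivative of $f+w_{n+1}h$ is a derivative of $h$, a derivative of $f$, or $\partial^\alpha f+w_{n+1}\partial^\alpha h$ with $\partial^\alpha h$ a nonzero linear form. All of these are Lorentzian.
\end{proof}

Call a family of nonzero homogeneous polynomials $g_q$ of fixed degree \emph{tame} if, as $q\to0$, the coefficient of each $w^a$ is either eventually zero or asymptotic to $c_aq^{r(a)}$ with $c_a>0$. Put $r(a)=\infty$ in the first case, and set
\begin{equation}\label{eq:limit}
\wh g(x)=\max_a\{a\cdot x-r(a)\}=-\lim_{q\to0}\log_qg_q(q^{-x_1},\dots,q^{-x_n}).
\end{equation}
For $g_q=f^\vp_q$ this function is $\wh\vp$.

\begin{lemma}\label{lem:tame}
Let $h_q$ and $f_q$ be tame families. If there is a chain from $h_q$ to $f_q$ for all small $q$, then $\wh f-\wh h$ is nondecreasing.
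\end{lemma}

\begin{proof}
Let $x$ be generic, and let $a$ and $b$ be the gradients of $\wh h$ and $\wh f$ at $x$. As $q\to0$, the polynomial $q^{\wh h(x)}h_q(q^{-x_1}w_1,\dots,q^{-x_n}w_n)$ tends to a positive multiple of $w^a$. In the same way $f_q$ gives a positive multiple of $w^b$. By Lemma \ref{lem:chains}, these monomials are joined by a chain, and so $a\le b$.
\end{proof}

\subsection{Lorentzian characterization of all quotients}

\begin{restated}{main:A}
For M-convex functions of ranks $d>s\ge1$, we have $\vp\onto\psi$ if and only if $f^\psi_q\ll_Lf^\vp_q$ for all $0<q\le1$.
\end{restated}

\begin{proof}
By Proposition \ref{prop:criterion}(4) and Definition \ref{def:pp}, both sides are conditions on the pairs $(\vp_\alpha,\psi_\alpha)$ with $\alpha\in\Delta^{s-1}_n$ and $\psi_\alpha\not\equiv\infty$, and both require $\vp_\alpha\not\equiv\infty$. So we may assume $s=1$. If the chains exist, then $\vp\onto\psi$ by Lemma \ref{lem:tame} and Proposition \ref{prop:criterion}(3).

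Conversely, let $\vp\onto\psi$ and write $u_i=\psi(e_i)$. By \eqref{eq:dominate}, we may discard the variables that do not occur in $f^\vp_q$. The exchange property says that
\begin{equation}\label{eq:rankone}
u_i+\vp(b)\ge\min_{j:\,b_j>0}\{u_j+\vp(b+e_i-e_j)\}\qquad\text{for }b\in\supp\vp\text{ with }b_i=0.
\end{equation}

Suppose first that $u$ is finite. Subtracting the linear function $a\mapsto a\cdot u$ from both $\vp$ and $\psi$ only rescales the variables. So we may assume $u=0$, and also $\min\vp=0$. Applying \eqref{eq:rankone} to a minimizer of $\vp$ shows that for each $i$, some minimizer has positive $i$-th coordinate. Hence $\Tr_1\vp=\psi$. By Lemma \ref{lem:truncation} and (M4), each
\[
f_q^{\Tr_r\vp}+w_{n+1}f_q^{\Tr_{r-1}\vp},\qquad2\le r\le d,
\]
is the generating polynomial of an M-convex function, and so is Lorentzian. This gives the chain.

For general $u$, let $v_i=\Tr_1\vp(e_i)$. The vector $v$ is finite, and it satisfies \eqref{eq:rankone} by Lemma \ref{lem:truncation}. Then the finite vector $u\wedge(v+T\one)$ also satisfies \eqref{eq:rankone}, for every $T\in\R$. For $q<1$, let $T\to\infty$ and apply Lemma \ref{lem:chains}(2). The case $q=1$ follows from the same lemma by letting $q\to1$.
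\end{proof}

\begin{rmk}
Definition \ref{def:pp} uses derivatives in the coordinate directions. In corank one, the condition for these implies the condition for all nonnegative directions, by Proposition \ref{prop:consistent} and \cite[Proposition 3.1]{Wang}. We do not know whether this is so in higher corank.
\end{rmk}

\section{Tropical linear incidence geometry}\label{sec:incidence}

\subsection{Intersections of subspaces}

\begin{restated}{main:C}
Let $\theta_1,\dots,\theta_m$ be quotients of $\mu$ of coranks $k_1,\dots,k_m$, and suppose $r=d-\sum k_j\ge1$. Then $\bigcap_j\Trop\theta_j$ is nonempty of dimension at least $r-1$.
\end{restated}

\begin{proof}
We induct on the size of the ground set $E$. Let $M$ and $N_j$ be the underlying matroids, and put
\[
\rho=\rk_M-\sum_j(\rk_M-\rk_{N_j}),\qquad\Phi=\wh\mu-\sum_j(\wh\mu-\wh\theta_j).
\]
Then $\rho(E)=r$. Suppose $\rho(S)\le0$ for some nonempty $S$, which must be a proper subset. By (T2) and (T4), the $\theta_j/S$ are quotients of $\mu/S$. The rank of $\mu/S$ minus the sum of their coranks is $r-\rho(S)\ge r$. The induction hypothesis and (T4) finish this case.

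We may now assume that $\rho(S)\ge1$ for every nonempty $S$. For $x\in\R^E_{\ge0}$, the number $\wh\mu(x)$ differs by a bounded amount from the largest $x$-weight of a basis of $M$. By the greedy algorithm, that weight is $\int_0^\infty\rk_M\{i\mid x_i>t\}\,dt$. The same applies to each $\theta_j$. So for some constant $C$,
\[
\Phi(x)\ge\int_0^\infty\rho\{i\mid x_i>t\}\,dt-C\ge\max_ix_i-C.
\]
The set $\{x\ge0\mid\Phi(x)\le\Phi(0)\}$ is therefore compact. Choose a point $x$ in it with the largest coordinate sum.

Define $\rho_x$ like $\rho$, using the initial matroids at $x$. By \eqref{eq:slope}, $\Phi(x+\epsilon e_i)=\Phi(x)+\epsilon\rho_x(\{i\})$ for small $\epsilon>0$. The choice of $x$ forces $\rho_x(\{i\})>0$ for all $i$. For each $j$ we have
\begin{equation}\label{eq:rho}
\rho_x=\rk_{\theta_j^x}-\sum_{l\ne j}(\rk_{\mu^x}-\rk_{\theta_l^x}),
\end{equation}
where the sum is nonnegative and nondecreasing. Hence every $\theta_j^x$ is loopless, and $x\in\bigcap_j\Trop\theta_j$ by (T3).

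It remains to bound the dimension. By \eqref{eq:rho}, adding one element to a set raises $\rho_x$ by at most one, and taking the closure in any $\theta_j^x$ does not raise it. Given a common flat $F\ne E$ of the $\theta_j^x$, add an element and take these closures repeatedly. This gives a common flat $F'\supsetneq F$ with $\rho_x(F')\le\rho_x(F)+1$. Since $\rho_x(\emptyset)=0$ and $\rho_x(E)=r$, we obtain common flats
\[
\emptyset\subsetneq F_1\subsetneq\dots\subsetneq F_{r-1}\subsetneq E.
\]
By (T3), the intersection contains $x+\sum_l\epsilon_le_{F_l}$ for all small $\epsilon_l\ge0$. These points form a set of dimension $r-1$.
\end{proof}

\subsection{Interpolation of points}

\begin{lemma}\label{lem:cocircuit}
Let $\theta\in\Dr^1(\mu)$, and let $A$ be an independent $(d-1)$-set of $\mu$. If $\Trop\theta$ contains the valuated cocircuit of $\mu$ given by $A$, then $\theta(A)=\infty$.
\end{lemma}

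\begin{proof}
Extend $A$ to a basis $J=A+j$ of $\mu$. Evaluate the equation \eqref{eq:trop} of $\Trop\theta$ indexed by $J$ at the cocircuit. The only term that can be finite is $\mu(J)+\theta(A)$, so it is infinite too.
\end{proof}

\begin{lemma}\label{lem:connected}
Let $\mathcal D\subset\Dr^1(\mu)$ be tropically convex. Suppose that for each $(d-1)$-set $A$, some $\theta\in\mathcal D$ has $\theta(A)=\infty$. Then every finite point $x\in\Trop\mu$ lies in $\Trop\theta$ for some $\theta\in\mathcal D$.
\end{lemma}

\begin{proof}
Suppose not, and let $\theta\in\mathcal D$. By (T3), $\mu^x$ is loopless and $\theta^x$ has a loop $i$. The nondecreasing function $\rk_{\mu^x}-\rk_{\theta^x}$ equals $1$ at both $\{i\}$ and $E$. Hence
\[
\rk_{\theta^x}(S)=\rk_{\theta^x}(S+i)=\rk_{\mu^x}(S+i)-1\qquad\text{for all }S.
\]
Thus $\theta^x$ is determined by any one of its loops.

If $\nu\in\mathcal D$ is close to $\theta$, then every basis of $\nu^x$ is a basis of $\theta^x$. So $i$ is a loop of $\nu^x$, and $\nu^x=\theta^x$. Since $\mathcal D$ is connected, the matroid $\theta^x$ is the same for all $\theta\in\mathcal D$. If $A$ is one of its bases, then $\theta(A)<\infty$ for all $\theta\in\mathcal D$, contrary to the hypothesis.
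\end{proof}

We prove Theorem \ref{main:D} with one more equivalent condition.

\begin{restated}{main:D}
For $d\ge2$ and $m\ge1$, the following are equivalent.
\begin{enumerate}
\item Any $m$ points of $\Trop\mu$ lie in $\Trop\theta$ for some $\theta\in\Dr^1(\mu)$.
\item Any $m$ valuated cocircuits of $\mu$ lie in $\Trop\theta$ for some $\theta\in\Dr^1(\mu)$.
\item For any $(d-1)$-sets $A_1,\dots,A_m$, some $\theta\in\Dr^1(\mu)$ is infinite on all of them.
\end{enumerate}
If $\mu$ is a trivially valuated matroid $M$ and $m=d-1$, they are equivalent to the Levi intersection property of $M$.
\end{restated}

\begin{proof}
We may assume that $\mu$ is loopless. Clearly (1) implies (2). By \eqref{eq:dominate}, every $\theta\in\Dr^1(\mu)$ is infinite on the dependent sets of $\mu$. So (2) implies (3) by Lemma \ref{lem:cocircuit}.

Assume (3). We claim that for $0\le l\le m$, given finite points $x^1,\dots,x^l\in\Trop\mu$ and $(d-1)$-sets $A_{l+1},\dots,A_m$, there is $\theta\in\Dr^1(\mu)$ such that $\Trop\theta$ contains the points and $\theta$ is infinite on the sets. The case $l=0$ is (3). To pass from $l$ to $l+1$, put
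\[
\mathcal D=\{\theta\in\Dr^1(\mu)\mid x^1,\dots,x^l\in\Trop\theta,\ \theta(A_j)=\infty\text{ for }j\ge l+2\}.
\]
The equations \eqref{eq:trop} are tropically linear in the valuated matroid, so $\mathcal D$ is tropically convex by (T5). The claim for $l$ is the remaining hypothesis of Lemma \ref{lem:connected}. Applying that lemma to $x^{l+1}$ proves the claim for $l+1$.

The case $l=m$ is (1) for finite points. The general case follows because finite points are dense, $\Dr^1(\mu)$ is compact, and \eqref{eq:trop} is a closed condition.

Finally, let $\mu=M$. Passing to underlying matroids, and back by trivial valuations, we may take $\theta$ in (3) to be a matroid $N$. A basis of a hyperplane $H$ of $M$ fails to be a basis of $N$ exactly when $H$ is a hyperplane of $N$. So (3) says that any $m$ hyperplanes lie in a linear subclass that omits some hyperplane.
\end{proof}

\subsection{Lines through two points, and adjoints in rank three}

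Call $\lambda\colon\binom E2\to\Rbar$ \emph{ultrametric} if $\min\{\lambda(ij),\lambda(il),\lambda(jl)\}$ vanishes tropically for all distinct $i,j,l$. It is standard that such a function is a valuated matroid, unless it is identically infinite. Indeed, label any four elements so that $\lambda(12)$ is the largest of their six values. Then $\lambda(13)=\lambda(23)$ and $\lambda(14)=\lambda(24)$, and
\[
\lambda(13)+\lambda(24)=\lambda(14)+\lambda(23)\le\lambda(12)+\lambda(34).
\]

Let $\mu$ be simple. An \emph{adjoint} of $\mu$ is a valuated matroid $\Sigma$ of rank $d$ on $\binom E{d-1}$ such that $\Trop\Sigma\subset\Dr^1(\mu)$, and such that choosing one basis from each hyperplane of $\mu$ gives a simple restriction of $\Sigma$ \cite[Section 5.1]{Wang}.

\begin{restated}{main:E}
If $d\ge2$, then any $u,v\in\Trop\mu$ lie on a tropical line in $\Trop\mu$. If $d=3$ and $\mu$ is simple, then $\mu$ has an adjoint.
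\end{restated}

\begin{proof}
\emph{Lines.} By density and compactness, as above, we may assume that $\mu$ is loopless and that $u,v$ are finite. After a translation, $u=0$.

For a finite point $x\in\Trop\mu$, let $\delta_x\ge0$ be the rank-2 truncation of $B\mapsto\mu(B)-x\cdot e_B+\wh\mu(x)$, with the convention $\delta_x(ii)=\infty$. The rank-1 truncation is zero because $\mu^x$ is loopless. We use three properties.
\begin{enumerate}[label=(\alph*)]
\item $\delta_x$ is ultrametric.
\item For each $i$, the vector $(x_j+\delta_x(ij))_{j\in E}$ lies in $\Trop\mu$.
\item If $y\in\Trop\mu$, $y\ge x$, $y_i=x_i$ and $y_j>x_j$, then $\delta_x(ij)=0$.
\end{enumerate}
Lemma \ref{lem:truncation} and (T2) give $0\in\Trop\delta_x\subset\Trop\mu-x$, which implies (a) and (b). For (c), let $F=\{l\mid y_l>x_l\}$. For small $\epsilon>0$, the point $y\wedge(x+\epsilon\one)=x+\epsilon e_F$ lies in $\Trop\mu$. By (T3), $F$ is a flat of $\mu^x$. It contains $j$ but not $i$, so $ij$ is independent in $\mu^x$. This proves (c).

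For $t\in\R$ put $x^t=v\wedge t\one\in\Trop\mu$, and define
\[
\lambda(ij)=\begin{cases}\min\{v_i,v_j\},&v_i\ne v_j,\\ t+\delta_{x^t}(ij),&v_i=v_j=t.\end{cases}
\]
Fix $i$ and let $t=v_i$. By (c), applied with $y=v$ and with $y=t\one$, we have $\lambda(ij)=x^t_j+\delta_{x^t}(ij)$ for every $j$. So $(\lambda(ij))_j\in\Trop\mu$ by (b).

Take distinct $i,j,l$ with $v_i\le v_j\le v_l$, and consider the triples
\[
\big(\lambda(ij),\ \lambda(il),\ \lambda(jl)\big),\qquad\big(\lambda(ij)+v_l,\ \lambda(il)+v_j,\ \lambda(jl)+v_i\big).
\]
If $v_i=v_l$, both minima vanish tropically by (a). Suppose $v_i<v_l$. In the first triple, the first two entries are minimal if $v_i<v_j$, and the last two if $v_i=v_j$. In the second triple, the last two entries are minimal if $v_j<v_l$, and the first two if $v_j=v_l$. Hence $\lambda$ is an ultrametric valuated matroid, and $0,v\in\Trop\lambda$. Its cocircuits lie in $\Trop\mu$, so $\Trop\lambda\subset\Trop\mu$.

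\emph{Adjoints.} Let $\mu$ be simple of rank $3$, with underlying matroid $M$. Take $A,A'\in\binom E2$ spanning distinct lines of $M$. By the first part and Lemma \ref{lem:cocircuit}, some $\theta\in\Dr^1(\mu)$ has $\theta(A)=\theta(A')=\infty$. By (M4), $\theta$ defines an extension of $\mu$ by a nonloop that lies on both lines. Repeat this for each pair of lines of $M$, each time in the current extension. We obtain a loopless rank-3 extension $\nu$ of $\mu$ in which the spans of any two lines of $M$ meet.

For an element $p$ of $\nu$, define $c_p(A)=\nu(A+p)$ for $A\in\binom E2$. Then $c_p\in\Dr^1(\mu)$, by (M4) if $p\notin E$ and by (T4) if $p\in E$. Let $Z_p=\{A\mid c_p(A)=\infty\}$. Let $P$ contain one element from each parallel class of $\nu$ that lies on at least two lines of $M$. Any two distinct lines of $M$ pass through exactly one $p\in P$, and no $p$ lies on all lines. So the sets $Z_p$, $p\in P$, are the hyperplanes of a loopless rank-3 matroid $W$ on $\binom E2$, whose parallel classes correspond to the lines of $M$.

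We claim that the $c_p$, $p\in P$, are the valuated cocircuits of a valuated matroid $\Sigma$ with underlying matroid $W$. By \cite{BB}, it suffices to verify elimination for modular pairs, which reads as follows. Let $p\ne p'$ in $P$ lie on a line $H$ of $M$, and suppose $c_p(A)+\beta=c_{p'}(A)+\beta'<\infty$. We need $p''\in P$ and $\beta''\in\R$ such that $c_{p''}(A)=\infty$ and
\begin{equation}\label{eq:elim}
\min\{c_p(A')+\beta,\ c_{p'}(A')+\beta',\ c_{p''}(A')+\beta''\}
\end{equation}
vanishes tropically for all $A'\in\binom E2$.

Let $p''$ be the element of $P$ on both $H$ and the line spanned by $A$. Then $\{p,p',p''\}$ is a circuit of $\nu$. It gives an equation \eqref{eq:trop} of $\Trop\nu$ with exactly three finite coefficients. Every cocircuit of $\nu$ satisfies this equation, so \eqref{eq:elim} vanishes tropically with these coefficients in place of $\beta,\beta',\beta''$. Taking $A'=A$ shows that the first two coefficients differ by $\beta-\beta'$. Adding a constant to all three proves the claim.

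By (T1) and (T5), $\Trop\Sigma\subset\Dr^1(\mu)$. So $\Sigma$ is an adjoint of $\mu$.
\end{proof}

\subsection{Flags with no intermediate subspace}

We construct a tropical line with two vertices. The initial matroids at the vertices will impose incompatible conditions on any intermediate subspace.

\begin{restated}{main:F}
For all $2\le s<d$ there is a quotient $\mu\onto\theta$ of ranks $d$ and $s$ such that every $\nu$ with $\mu\onto\nu\onto\theta$ has rank $s$ or $d$.
\end{restated}

\begin{proof}
A coloop of $\theta$ is a coloop of every such $\nu$. By adding coloops to both $\mu$ and $\theta$, we may therefore assume $s=2$. We may also assume $k=d-2\ge2$.

\emph{The configuration.} Let $\C^d=U\oplus W$ with $\dim U=2$ and $\dim W=k$, and write a vector as $p=(p',p'')$ accordingly. Choose a basis $b_1,\dots,b_d$ of $\C^d$ and vectors $u_1,\dots,u_d,z_1,\dots,z_k\in U$ such that the $2d+k$ vectors $b_i'$, $u_i$, $z_j$ are pairwise linearly independent.

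Let $H_i$ be the span of the $b_j$ with $j\ne i$. It projects onto $U$, so it does not contain $W$. Choose a basis $y_1,\dots,y_k$ of $W$ with no member in any $H_i$. The space $H_i\cap(\C u_i\oplus W)$ has dimension $k$. Choose a basis $X_i$ of it whose members all project to $u_i$. Put
\[
Y_j=\{y_j,\ y_j+z_j\},\qquad Y=\bigsqcup_{j=1}^kY_j,\qquad X=\{b_1,\dots,b_d\}\sqcup\bigsqcup_{i=1}^dX_i.
\]
The ground set is $E=X\sqcup Y$. We call the sets $\{b_i\}$, $X_i$ and $Y_j$ \emph{blocks}.

Let $\mu$ be given by the valuations of the maximal minors of the matrix over $\C((t))$ with columns
\begin{equation}\label{eq:frame0}
(p',tp'')\quad(p\in X),\qquad(p',p'')\quad(p\in Y).
\end{equation}
Dividing the $X$-columns by $t$ and multiplying the $U$-rows by $t$ gives the columns
\begin{equation}\label{eq:frame1}
(p',p'')\quad(p\in X),\qquad(tp',p'')\quad(p\in Y).
\end{equation}
At $t=0$ both matrices have rank $d$, so they represent $M_0=\mu^0$ and $M_1=\mu^{e_X}$, respectively. By our choices, each block in $Y$ is a flat of $M_0$, and each block in $X$ is a flat of $M_1$.

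\emph{The line.} Let $\theta$ be $\infty$ on pairs within a block, $1$ on the other pairs within $X$, and $0$ on all remaining pairs. It is ultrametric, hence a valuated matroid. The loopless rank-2 matroid $\theta^0$ has parallel classes $X,Y_1,\dots,Y_k$. The parallel classes of $\theta^{e_X}$ are $Y$ and the blocks in $X$.

There is one valuated cocircuit of $\theta$ for each block. The one for $Y_j$ is $\infty$ on $Y_j$ and $0$ elsewhere. Since $Y_j$ is a flat of $M_0$, some complex linear functional vanishes on $Y_j$ and on no other column of \eqref{eq:frame0} at $t=0$. The $Y$-columns do not depend on $t$. So the valuations of the values of this functional on \eqref{eq:frame0} form exactly this cocircuit, which therefore lies in $\Trop\mu$. The cocircuit for a block in $X$ is $\infty$ on the block and agrees with $e_X$ elsewhere. The same argument with \eqref{eq:frame1} shows that it lies in $\Trop\mu$. Hence $\mu\onto\theta$.

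Now let $\mu\onto\nu\onto\theta$, where $\nu$ has rank $r>2$. Put $Q_0=\nu^0$ and $Q_1=\nu^{e_X}$. Then $M_0\onto Q_0\onto\theta^0$ and $M_1\onto Q_1\onto\theta^{e_X}$. We show that $r=d$.

\emph{The first vertex.} We claim that $\rk_{Q_0}(X)\ge2$. Suppose not. In $M_0$, the sets $X$ and $X\cup Y_j$ have ranks $2$ and $3$. Hence $\rk_{Q_0}(X\cup Y_j)\le2$. Since $Y_j$ is a flat of $Q_0$, we get $\rk_{Q_0}(Y_j)\le1$. For $j\ne1$, the set $Y_1\cup Y_j$ spans $X$ in $M_0$, and hence in $Q_0$. So $\rk_{Q_0}(X\cup Y_1\cup Y_j)\le2$. But $X\cup Y_1$ has rank $2$ already in $\theta^0$. It therefore spans every $Y_j$ in $Q_0$, which gives $r=2$, a contradiction.

\emph{The edge.} The function $\tau\mapsto\wh\nu(\tau e_X)$ is convex. Its right derivative at $0$ is $\rk_{Q_0}(X)$, and its left derivative at $1$ is $r-\rk_{Q_1}(Y)$. So $\rk_{Q_1}(Y)\le r-2$.

\emph{The second vertex.} The function $\eta=\rk_{M_1}-\rk_{Q_1}$ is nondecreasing with maximum $d-r$, and it depends only on the $M_1$-closure of a set. Since $\rk_{M_1}(Y)=d-2$, the previous step gives $\eta(Y)=d-r$. In $M_1$, the set $X_i+y_1$ spans $\C u_i\oplus W$, and so it spans $Y$. Thus $\eta(X_i+y_1)=d-r$. As $X_i$ is a flat of both $M_1$ and $Q_1$, we get $\eta(X_i)=d-r$.

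Let $B=\{b_1,\dots,b_d\}$. The set $B-b_i$ spans $X_i$ in $M_1$, so $\eta(B-b_i)=d-r$. This says that $\rk_{Q_1}(B-b_i)=r-1$ for every $i$, whereas $\rk_{Q_1}(B)=r$. Hence $B$ is independent in $Q_1$, and $r=d$.
\end{proof}

\section{An obstruction to global chains}\label{sec:global}

A common factor cancels from the difference of the functions \eqref{eq:limit}. To prove Theorem \ref{main:B}, we therefore need an obstruction that depends only on $\wh\mu-\wh\theta$. Proposition \ref{prop:criterion} lets us prescribe this difference.

Fix $k\ge2$. Put $c_{12}=k-1$ and $c_{ij}=0$ for all other $i,j\in\{1,2,3\}$, and define
\[
F_0(x)=\max_i\min_j\{(k-1)x_i+x_j+c_{ij}\},\qquad x\in\R^3.
\]
This function is nondecreasing, and $F_0(x+t\one)=F_0(x)+kt$.

\begin{lemma}\label{lem:realize}
There is a quotient $\vp\onto\psi$ of corank $k$ of M-convex functions $\N^3\to\Z\cup\{\infty\}$ such that $\wh\vp-\wh\psi=F_0$ on $\Z^3$.
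\end{lemma}

\begin{proof}
The planes $x_i-x_j\in\Z$ cut $\R^3$ into prisms $\operatorname{conv}\{z,z+e_i,z+e_i+e_j\}+\R\one$, where $z\in\Z^3$ and $i\ne j$. Let $F$ be the continuous function that agrees with $F_0$ on $\Z^3$ and is affine on each prism. Its partial derivatives on a prism are the increments of $F_0$ along the path $z$, $z+e_i$, $z+e_i+e_j$, $z+\one$. So its gradients lie in $\Delta^k_3$.

We check that $F$ bends along only finitely many of the planes. In the definition of $F_0$, an optimal $i$ has $x_i\ge\max_lx_l-1$, and an optimal $j$ has $x_j\le\min_lx_l+k-1$. Where $\max_lx_l-\min_lx_l>k$, one of the two indices is therefore locally fixed. In this region $F_0$ bends only along planes $x_i-x_j\in\{0,\pm1,\pm(k-1)\}$. Thus $F=F_0$ outside finitely many prisms. It follows that for some $m$, the function $F$ bends only along planes $x_i-x_j=c$ with $c\in\Z$ and $|c|\le m$.

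Across such a plane, the gradient of $F$ changes by $l(e_i-e_j)$ with $|l|\le k$. Put
\[
Z(x)=k\sum_{i<j}\sum_{c=-m}^m\max\{x_i,\ x_j+c\}.
\]
Then $Z$ and $Z+F$ are convex, have gradients in $\N^3$, and bend only along these planes. Let $\psi$ and $\vp$ be the restrictions to $\Z^3$ of their respective Legendre transforms. Since the gradients are integral, $\wh\psi=Z$ and $\wh\vp=Z+F$. The finite values of $\psi$ and $\vp$ are integers, because the suprema defining them are attained on $\Z^3$.

Each of $\psi^x$ and $\vp^x$ is the set of lattice points of a subdifferential, which is a lattice polytope with edges parallel to vectors $e_i-e_j$. So $\psi$ and $\vp$ are M-convex by (M1). Since $F$ is nondecreasing, $\vp\onto\psi$ by Proposition \ref{prop:criterion}.
\end{proof}

\begin{restated}{main:B}
There is a quotient $\mu\onto\theta$ of valuated matroids of corank $k$ such that, for fixed $N\ge1$ and $D\ge0$ and all small $q$, no chain $g_0,\dots,g_{Nk}$ has $\deg g_0=D$ and $g_{Nk}/g_0=(f^\mu_q/f^\theta_q)^N$.
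\end{restated}

\begin{proof}
We polarize the functions of Lemma \ref{lem:realize}. Let $E=E_1\sqcup E_2\sqcup E_3$, where each $|E_i|$ is the rank of $\vp$. For $B\subset E$ put $\pi(B)=(|B\cap E_i|)_{i=1}^3$, and set $\mu=\vp\circ\pi$ and $\theta=\psi\circ\pi$.

The exchange property is inherited. Take $A\in\supp\theta$, $B\in\supp\mu$ and an element of $(A\setminus B)\cap E_i$. If $B\setminus A$ meets $E_i$, exchange within $E_i$. Otherwise $\pi(A)_i>\pi(B)_i$, and we exchange with an element of $(B\setminus A)\cap E_j$, where $j$ is given by \eqref{eq:exchange}. The same argument applies to the pairs $(\mu,\mu)$ and $(\theta,\theta)$. So $\mu\onto\theta$ is a quotient of valuated matroids. Identify $\R^3$ with the vectors in $\R^E$ that are constant on each $E_i$. Then $\wh\mu-\wh\theta=F_0$ on $\Z^3$.

Suppose that chains as in the statement exist for arbitrarily small $q$. The finite values of $\mu$ and $\theta$ are integers, so the conditions on $(q,g_0,\dots,g_{Nk})$ are semialgebraic. Chains then exist for all $q$ in an interval $(0,\epsilon)$, and they can be chosen to depend semialgebraically on $q$. By Puiseux expansion, each $g_j$ is then a tame family. See \cite{BCR,vdD} for these standard facts.

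Let $G$ be the restriction of $\wh g_1-\wh g_0$ to $\R^3$. It has finitely many affine pieces, all with integral gradients, and $G(x+t\one)=G(x)+t$. By \eqref{eq:limit}, $\wh g_{Nk}-\wh g_0=N(\wh\mu-\wh\theta)$. So by Lemma \ref{lem:tame}, both $G$ and $NF_0-G$ are nondecreasing on $\Z^3$. Consequently, $G$ takes the same value at any two comparable lattice points at which $F_0$ takes the same value.

For an integer $p\ge k$, consider the seven points
\begin{gather*}
(p,p,0)\ \ge\ (0,p,0)\ \le\ (0,p,p)\ \ge\ (0,0,p)\ \le\ (p-1,0,p)\\
\ge\ (p-1,0,k-1)\ \le\ (p-1,p-1,k-1).
\end{gather*}
Substitution gives $F_0=(k-1)p$ at each of them. Hence
\[
G(p,p,0)=G(p-1,p-1,k-1)=G(p-k,p-k,0)+k-1.
\]
For large $p$, the function $p\mapsto G(p,p,0)$ is affine with integer slope. By the last equation, its slope is $(k-1)/k$. This is a contradiction.
\end{proof}

\end{document}
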